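\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\K{\mathbb K}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\PP{\mathbb P^1}
\def\gg{\mathfrak g}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title{The genus and the $p$-rank of algebraic curves\\ with a prescribed automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group and $\K$ an algebraically closed field of characteristic $p>0$. We study the pairs $(\gg,\gamma)$ that occur as the genus and the $p$-rank of a curve over $\K$ with automorphism group $G$. Let $N$ be the prime-to-$p$ part of Kulkarni's invariant of $G$. We prove that there is a constant $c=c(G,p)$ such that for
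$$c\le\gamma\le \gg-c$$
the following are equivalent.
\begin{itemize}
\item[(i)] $G$ is the full automorphism group of a curve of genus $\gg$ and $p$-rank $\gamma$.
\item[(ii)] $G$ acts faithfully on a curve of genus $\gg$ and $p$-rank $\gamma$.
\item[(iii)] $\gg\equiv 1\pmod N$.
\end{itemize}
In this range, therefore, the group imposes no condition on the $p$-rank. We also prove that the large genera of the ordinary curves with automorphism group $G$ form exactly one arithmetic progression.
\end{abstract}

\section{Introduction}
Throughout, $\K$ denotes an algebraically closed field of characteristic $p>0$, where $p=2$ is allowed, and $G$ denotes a finite group. Unless otherwise stated, a curve $\cX$ is projective, non-singular and irreducible. We write $\gg(\cX)$ for its genus, $\gamma(\cX)$ for its $p$-rank and $\aut(\cX)$ for its group of $\K$-automorphisms. The curve is \emph{ordinary} if $\gamma(\cX)=\gg(\cX)$.

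Madden and Valentini \cite{MV} showed that every $G$ is isomorphic to $\aut(\cX)$ for some $\cX$; see also \cite{St84}. The natural next problem is to decide which values of $\gg(\cX)$ and $\gamma(\cX)$ are compatible with $G$.

Over the complex numbers only the genus is involved, and Kulkarni \cite{Ku} determined the large genera in which $G$ acts. To state his result, let $S_\ell$ be a Sylow $\ell$-subgroup of $G$, and let $e_\ell$ be its exponent. Say that a $2$-group is of \emph{even type} if it is trivial, or if its elements of order smaller than the exponent form a subgroup of index $2$. Put
\begin{equation}\label{nl}
n_\ell=\begin{cases}|S_2|/(2e_2)&\text{if $\ell=2$ and $S_2$ is not of even type,}\\ |S_\ell|/e_\ell&\text{otherwise.}\end{cases}
\end{equation}
These are integers, since cyclic $2$-groups are of even type. For large $\gg$, Kulkarni's theorem says that $G$ acts faithfully on a Riemann surface of genus $\gg$ if and only if $\prod_\ell n_\ell$ divides $\gg-1$.

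In characteristic $p$ the group also restricts the $p$-rank. For instance, Nakajima \cite{Na} proved that
\begin{equation}\label{naka}
|S_p|\le \tfrac{p}{p-2}(\gamma(\cX)-1)\qquad\text{if } G\le\aut(\cX),\ p\ge3,\ \gamma(\cX)\ge2.
\end{equation}
Further restrictions for large groups can be found in \cite{GK,GKT}.

Existence results in which the genus, the $p$-rank and the group are all prescribed have been obtained for particular groups. Zhu \cite{Zhu} constructed hyperelliptic curves of every $2$-rank with automorphism group of order $2$. Achter, Glass and Pries \cite{AGP} showed, for every $p$, that all pairs with $\gg\ge3$ and $0\le\gamma\le\gg$ occur when $|G|\le2$. Glass \cite{Gl} treated hyperelliptic curves with extra automorphisms. Recently, Tafazolian and Kazemifard \cite{TK} found, for odd $p$, all pairs that occur for Artin--Schreier curves with automorphism group of order $p$. For general groups of order divisible by $p$, Pries \cite{Pr} constructed Galois covers whose genera contain an arithmetic progression.

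Here we solve the problem for every finite group and every characteristic, provided that neither $\gamma$ nor $\gg-\gamma$ is small. Let
$$N=\prod_{\ell\ne p}n_\ell .$$

\begin{theorem}\label{main}
There is a constant $c=c(G,p)$ such that, for all integers $\gg,\gamma$ with $c\le\gamma\le\gg-c$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] Some curve $\cX$ over $\K$ of genus $\gg$ and $p$-rank $\gamma$ has $\aut(\cX)\cong G$.
\item[\rm(ii)] $G$ acts faithfully on some curve over $\K$ of genus $\gg$ and $p$-rank $\gamma$.
\item[\rm(iii)] $\gg\equiv1\pmod N$.
\end{itemize}
\end{theorem}

For ordinary curves the modulus is in general larger. Let $\kappa$ be the smallest index in $S_p$ of an elementary abelian subgroup. Put $\varepsilon=2$ if $p$ is odd, $S_2$ is not of even type, and $(\gg(\cZ)-1)/n_2$ is even for every ordinary curve $\cZ$, of any genus, on which $S_2$ acts faithfully. Put $\varepsilon=1$ in all other cases.

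\begin{theorem}\label{ordinary}
For all sufficiently large $\gg$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] Some ordinary curve $\cX$ over $\K$ of genus $\gg$ has $\aut(\cX)\cong G$.
\item[\rm(ii)] $G$ acts faithfully on some ordinary curve over $\K$ of genus $\gg$.
\item[\rm(iii)] $\gg\equiv1\pmod{\varepsilon\kappa N}$.
\end{itemize}
\end{theorem}

The factor $\varepsilon$ depends only on $S_2$ and $p$. We have no closed formula for it, but Section \ref{examples} shows that it really varies with $p$. That section also shows that neither inequality in Theorem \ref{main} can be omitted. We do not determine the pairs with $\gamma<c$ or $0<\gg-\gamma<c$.

Theorem \ref{main} is not explained by a count of moduli. If $p\nmid|G|$, the curves of genus $\gg$ with an action of $G$ depend on at most $1+4(\gg-1)/|G|$ parameters, whereas having $p$-rank $\gamma$ is a condition of codimension $\gg-\gamma$ in the moduli space of curves.

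The proof has three steps. First we realize the required residue classes of $(\gg,\gamma)$ on disconnected curves, one Sylow subgroup at a time. Next we join the components without changing $\gg-\gamma$. This uses the purity of the $p$-rank stratification \cite{FG} on a nodal curve with many more nodes than are needed for connectedness. Finally we pass to non-Galois covers of $p$-power degree, in which the Hurwitz and Deuring--Shafarevich formulas allow $\gamma$ and $\gg-\gamma$ to be increased independently. The use of Castelnuovo's inequality to remove extra automorphisms is a familiar device; compare \cite{MV,St84}.

\section{Background and Preliminary Results}\label{back}
For a finite group $H$, an \emph{$H$-curve} is a non-empty finite disjoint union $\cW$ of curves $\cW_i$, with an action of $H$ that is free outside a finite set. We put
$$u(\cW)=\sum_i(\gg(\cW_i)-1),\qquad v(\cW)=\sum_i(\gamma(\cW_i)-1),\qquad \delta(\cW)=u(\cW)-v(\cW).$$
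If $H\le H'$, the induced $H'$-curve $H'\times_H\cW$ consists of $[H':H]$ copies of $\cW$. Hence induction multiplies $u$, $v$ and $\delta$ by the index.

Let $H_P$ be the stabilizer of a point $P$, and let $H_P^{(i)}$ be its ramification groups in the lower numbering. For an irreducible $H$-curve $\cX$, the Hurwitz formula reads
\begin{equation}\label{hur}
2u(\cX)=2|H|\,u(\cX/H)+\sum_{P\in\cX}\sum_{i\ge0}(|H_P^{(i)}|-1).
\end{equation}
If $H$ is a $p$-group, the Deuring--Shafarevich formula \cite[Corollary 1.8]{Cr} reads
\begin{equation}\label{ds}
v(\cX)=|H|\,v(\cX/H)+\sum_{P\in\cX}(|H_P|-1).
\end{equation}

The next lemma is the necessity part of Kulkarni's theorem. His argument applies to all primes other than $p$.

\begin{lemma}\label{nec}
If $G$ acts faithfully on a curve $\cX$, then $N$ divides $\gg(\cX)-1$.
\end{lemma}
\begin{proof}
Let $\ell\ne p$, and assume that $S=S_\ell$ is non-trivial. Write $e=e_\ell$. The stabilizers in $S$ are cyclic. If $d_1,\dots,d_k$ are their orders over the branch points of $\cX\to\cX/S$, then \eqref{hur} gives
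\begin{equation}\label{parity}
\frac{2e\,u(\cX)}{|S|}=2e\,u(\cX/S)+\sum_{j=1}^k\Bigl(e-\frac e{d_j}\Bigr).
\end{equation}
The right side is an integer. This proves $n_\ell\mid u(\cX)$, unless $\ell=2$ and $S$ is of even type. In that case, let $S_0$ be the subgroup of elements of order less than $e$. The points with $d_j=e$ are precisely the branch points of the tame double cover $\cX/S_0\to\cX/S$. Their number is even, and so the right side of \eqref{parity} is even.
\end{proof}

Let $\cW$ be a projective curve with at most nodes, possibly reducible. We denote by $\Nil(\cW)$ the largest subspace of $H^1(\cW,\cO_\cW)$ on which Frobenius is nilpotent. The following facts are standard.
\begin{itemize}
\item[(F1)] If $\cW$ is non-singular, then $\dim\Nil(\cW)=\delta(\cW)$. In general, $\Nil(\cW)$ maps isomorphically onto the corresponding space of the normalization.
\item[(F2)] If $H$ acts on $\cW$ and $p\nmid|H|$, then $\Nil(\cW/H)=\Nil(\cW)^H$.
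\item[(F3)] For a $p$-linear endomorphism of a vector bundle, the dimension of the nilpotent part of the geometric fibers is upper semicontinuous.
\end{itemize}

\begin{rem}\label{spread}
Some irreducible $H$-curves will first be constructed over an algebraically closed extension $\Omega$ of $\K$. Such a curve spreads out, with its action, to a smooth family over an irreducible $\K$-variety. On a dense open subset of the base, the genus, the ramification groups, and the values of $\delta$ on the curve and on its quotients by subgroups of order prime to $p$ are constant. A fiber over a $\K$-point is then an $H$-curve over $\K$ with the same invariants.
\end{rem}

Two results on degenerations of curves are needed.

\begin{proposition}[{\cite[Theorem 2.3]{FG}}]\label{purity}
In the moduli stack of stable curves of genus $h\ge2$, the closed locus where $\dim\Nil\ge d$ has pure codimension $d$, for $0\le d\le h$.
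\end{proposition}

\begin{proposition}[{see \cite[Section 2]{LL}}]\label{tamered}
Consider a semistable curve over $\K[[t]]$ with non-singular generic fiber, and a Galois cover of that fiber of degree prime to $p$. Assume that the branch points extend to disjoint sections in the smooth locus. Then, after a finite extension of the base, the normalization of the model in the cover is semistable.
\end{proposition}

Our Galois covers come from the following description of fundamental groups; see \cite[Expos\'e XIII]{SGA} for (i) and \cite{Ha} for (ii).

\begin{proposition}\label{pi1}
\begin{itemize}
\item[\rm(i)] For $\ell\ne p$, the pro-$\ell$ fundamental group of a curve of genus $h$ with $k$ ordered points removed has generators $a_1,b_1,\dots,a_h,b_h,c_1,\dots,c_k$ and the single relation $\prod[a_i,b_i]\,c_1\cdots c_k=1$. Here $c_j$ generates an inertia group at the $j$-th point.
\item[\rm(ii)] Every finite $p$-group is the Galois group of an irreducible cover of $\PP$ that is unramified outside $\infty$. Any such cover is totally ramified at $\infty$.
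\end{itemize}
\end{proposition}

The invariants of quotient curves are related by the next two results, which are \cite[Theorem B]{KR} and \cite[Theorem 3.11.3]{St}.

\begin{proposition}[Kani--Rosen]\label{kr}
Let a finite group $A\le\aut(\cX)$ be the union of subgroups $A_1,\dots,A_t$, any two of which meet trivially. Then the Jacobians satisfy the isogeny relation
$$J(\cX)^{t-1}\times J(\cX/A)^{|A|}\sim\prod_{i}J(\cX/A_i)^{|A_i|}.$$
\end{proposition}

\begin{proposition}[Castelnuovo]\label{cast}
If $\K(\cX)$ is generated by two subfields of indices $d_1,d_2$ and genera $h_1,h_2$, then $\gg(\cX)\le d_1h_1+d_2h_2+(d_1-1)(d_2-1)$.
\end{proposition}

We also need one fact about commutators, where $[z,x]=z^{-1}x^{-1}zx$.

\begin{proposition}[{\cite[Lemma 1.23]{DDMS}}]\label{comm}
If $x_1,\dots,x_r$ generate a nilpotent group $S$, then every element of the commutator subgroup $S'$ has the form $[z_1,x_1]\cdots[z_r,x_r]$ with $z_i\in S$.
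\end{proposition}

We end with a local computation. The \emph{conductor} of a ramified Artin--Schreier extension of degree $p$ is its unique ramification jump. It is prime to $p$.

\begin{lemma}\label{local}
Let $L$ be a Galois extension of $F=\K((t))$ whose group $I$ is a non-trivial $p$-group, and put $\sigma=\sum_{i\ge1}(|I^{(i)}|-1)$. Let $\varphi\in F$ have a pole of order $m$, where $p\nmid m$ and $m$ is at least the largest upper jump of $L|F$. Then, for all but finitely many $\lambda\in\K$, the equation $z^p-z=\lambda\varphi$ defines an extension of $L$ of conductor $|I|m-\sigma$. In particular, $p\nmid\sigma$.
\end{lemma}
\begin{proof}
Let $\mathcal G_F$ and $\mathcal G_L$ be the absolute Galois groups, with their upper filtrations, and let $\psi$ be the Herbrand function of $L|F$. Then $\mathcal G_F^x\cap\mathcal G_L=\mathcal G_L^{\psi(x)}$; see \cite[Chapter IV]{Se}. From the last lower jump on, the inverse of $\psi$ is $y\mapsto(y+\sigma)/|I|$. Hence $\psi(m)=|I|m-\sigma$.

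Let $\chi_\lambda\colon\mathcal G_F\to\F_p$ be the character attached to the equation. For $\lambda\neq0$ it is non-trivial on $\mathcal G_F^m$ and trivial on $\mathcal G_F^x$ for $x>m$. Since $\chi_\lambda-\chi_\mu=\chi_{\lambda-\mu}$, the restrictions of the $\chi_\lambda$ to $\mathcal G_F^m$ are pairwise distinct. Only finitely many of them can vanish on the subgroup $\mathcal G_F^m\cap\mathcal G_L$, which has finite index. All the others have conductor $\psi(m)$ over $L$.
\end{proof}

\section{Actions of Groups of Prime Power Order}\label{sylow}
Fix a prime $\ell\neq p$ and a supersingular elliptic curve $\cE$ over $\K$, with origin $O$. Thus $u(\cE)=0$ and $\delta(\cE)=1$. The first lemma is proved by a degeneration similar to those used for unramified cyclic covers by Ozman and Pries \cite{OP}.

\begin{lemma}\label{abelian}
Let $A=\prod_{i=1}^r\Z/d_i\Z$, where each $d_i>1$ is a power of $\ell$. Over some algebraically closed extension $\Omega$ of $\K$, there is an irreducible $A$-cover $\cZ_A\to\cE$ with $\delta(\cZ_A)=1$. It is branched at exactly $2r$ points $P_1,Q_1,\dots,P_r,Q_r$, and the inertia group at both $P_i$ and $Q_i$ is the $i$-th factor of $A$.
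\end{lemma}
\begin{proof}
Let $\Omega$ be an algebraic closure of $\K(\cE^r)$, and let $(R_1,\dots,R_r)\in\cE(\Omega)^r$ be the generic point. Choose distinct points $Q_i\in\cE(\K)\setminus\{O\}$, and put $P_i=Q_i-d_iR_i$ in the group law. There is a function $f_i$ with divisor
$$(P_i)-(Q_i)+d_i(R_i)-d_i(O).$$
The equations $y_i^{d_i}=f_i$ define an irreducible $A$-cover $\cZ_A$ with the stated ramification.

The trivial character of $A$ occurs once in $\Nil(\cZ_A)$. By (F2), it is enough to show that $\delta(\cZ_A/\ker\chi)\le1$ for each non-trivial character $\chi$. Let $d$ be the order of $\chi$, and let $y=\prod y_i^{a_i}$ be an eigenfunction for $\chi$. Then $\cZ_A/\ker\chi$ is given by $y^d=f$, where $f=\prod f_i^{b_i}$ and $b_i=a_id/d_i$. We have
\begin{equation}\label{divf}
\operatorname{div}f=\sum_i b_i\bigl((P_i)-(Q_i)\bigr)+d\sum_ia_i\bigl((R_i)-(O)\bigr).
\end{equation}

The element $(a_i)$ of $\prod\Z/d_i\Z$ has order $d$. Send it to a point of order $d$ in $\cE(\K)$. As $\cE(\K)$ is divisible, this extends to a homomorphism on the whole product. So there are points $T_i\in\cE(\K)$ such that $d_iT_i=O$ and $\sum a_iT_i$ has order $d$. Since $\K((t))$ has infinite transcendence degree over $\K$, we can embed $\K(\cE^r)$ in $\K((t))$ so that each $R_i$ reduces to $T_i$. Then $P_i$ reduces to $Q_i$.

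Separating the sections $P_i$ and $Q_i$ gives a semistable model of $\cE$. Its special fiber is $\cE$ with a line $L_i$ attached at each $Q_i$, and the two sections meet $L_i$ in distinct smooth points. By Proposition \ref{tamered}, after a finite extension of the base, the normalization of this model in the cover $y^d=f$ is semistable. After a further extension, we may rescale $f$ by the $d$-th power of a constant so that it becomes a unit along any given component of the special fiber. The components above that one are then defined by $y^d=\bar f$, where $\bar f$ is the reduction.

On $\cE$, the divisor of $\bar f$ is $d\sum a_i((T_i)-(O))$. By the choice of the $T_i$, the cover is irreducible and unramified, so it is a supersingular elliptic curve. On $L_i$, by \eqref{divf}, the multiplicities of $\bar f$ modulo $d$ are $b_i$ and $-b_i$ at the two marked points, and $0$ at all other smooth points. They add up to zero, so the multiplicity at the node is also $0$ modulo $d$. The components above $L_i$ are therefore tame covers of a line with at most two branch points, and they are rational.

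By (F1), the special fiber of the cover has $\dim\Nil=1$. Now (F3) gives the claim.
\end{proof}

\begin{lemma}\label{unit}
Let $S$ be an $\ell$-group of exponent $e$. There is an $S$-curve $\cZ$ such that $|S|/e$ divides $u(\cZ)$ and $\delta(\cZ)\equiv1\pmod\ell$.
\end{lemma}
\begin{proof}
If $S$ is trivial, take $\cZ=\cE$. Otherwise, apply Lemma \ref{abelian} to $A=S/S'$. The pro-$\ell$ fundamental group of $\cE\setminus\{P_1,Q_1,\dots,P_r,Q_r\}$ has generators $a,b,c_i,c_i'$ with the relation
$$[a,b]\,c_1c_1'\cdots c_rc_r'=1 .$$
The cover $\cZ_A$ maps both $c_i$ and $c_i'$ to generators of the $i$-th factor of $A$. By the relation, these two images are inverse to each other.

Lift the images of $a,b,c_i'$ to elements $a_0,b_0,x_i$ of $S$. The $x_i$ generate $S/S'$, and hence $S$. By Proposition \ref{comm}, we can write $[a_0,b_0]^{-1}=[z_1,x_1]\cdots[z_r,x_r]$. The assignment
$$a\mapsto a_0,\qquad b\mapsto b_0,\qquad c_i\mapsto z_i^{-1}x_i^{-1}z_i,\qquad c_i'\mapsto x_i$$
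respects the relation. It defines an irreducible $S$-cover $\cZ\to\cE$ with $\cZ/S'=\cZ_A$. By \eqref{hur},
$$u(\cZ)=\sum_{i}\bigl(|S|-|S|/\ord(x_i)\bigr),$$
which is a multiple of $|S|/e$.

The representation of $S$ on $\Nil(\cZ)$ is semisimple, as $\ell\ne p$. Its one-dimensional constituents make up $\Nil(\cZ)^{S'}=\Nil(\cZ_A)$, which has dimension $1$. Every other irreducible constituent has dimension divisible by $\ell$. Hence $\delta(\cZ)\equiv1\pmod\ell$. By Remark \ref{spread}, such a curve exists over $\K$.
\end{proof}

We write $\Z_{(\ell)}$ for the localization of $\Z$ at $\ell$.

\begin{proposition}\label{tame}
The vectors $(u(\cZ),\delta(\cZ))$, where $\cZ$ ranges over the $S_\ell$-curves, generate a $\Z_{(\ell)}$-module containing $n_\ell\Z_{(\ell)}\times\Z_{(\ell)}$.
\end{proposition}
\begin{proof}
Write $S=S_\ell$ and $e=e_\ell$. A cyclic subgroup of order $e$ acts faithfully on $\PP$, and the induced $S$-curve gives the vector $(-|S|/e,0)$. Together with the vector from Lemma \ref{unit}, it generates $(|S|/e)\Z_{(\ell)}\times\Z_{(\ell)}$.

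It remains to treat the case where $\ell=2$ and $S$ is not of even type. Here we need an $S$-curve for which $u/n_2$ is odd. The indicator function $S\to\Z/2\Z$ of the set of elements of order $e$ is not a homomorphism. Hence there are $x_1,x_2,x_3\in S$ with $x_1x_2x_3=1$, an odd number of which have order $e$. Proposition \ref{pi1}(i) gives a cover of $\PP$ with group $\langle x_1,x_2\rangle$, unramified outside three points, with inertia generators $x_1,x_2,x_3$. For the induced $S$-curve $\cZ$,
$$\frac{u(\cZ)}{n_2}=e-\sum_{j=1}^3\frac{e}{\ord(x_j)},$$
and this integer is odd.
\end{proof}

For the prime $p$, covers with one branch point are sufficient.

\begin{lemma}\label{wild}
Let $S$ be a non-trivial $p$-group, and let $\cZ\to\PP$ be an irreducible $S$-cover unramified outside $\infty$. If $P$ is the point above $\infty$, then
$$\gamma(\cZ)=0,\qquad 2\gg(\cZ)=\sum_{i\ge2}(|S_P^{(i)}|-1).$$
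Moreover, there is another such cover $\cZ'$ with $\gg(\cZ')\not\equiv\gg(\cZ)\pmod p$.
\end{lemma}
\begin{proof}
The two formulas follow from \eqref{ds} and \eqref{hur}. By Lemma \ref{local}, the integer $\sigma=2\gg(\cZ)+|S|-1$ is prime to $p$. Let $j=2$ if $p$ is odd, and $j=3$ if $p=2$. Let $\cZ'$ be the normalized pull-back of $\cZ$ along $x\mapsto x^j$. It is irreducible, because the two degrees are coprime. The tame cover $\cZ'\to\cZ$ is totally ramified at $P$ and at the $|S|$ points above $0$, and it is unramified elsewhere. Hence
$$2\gg(\cZ')-2=j(2\gg(\cZ)-2)+(j-1)(|S|+1).$$
Thus $\gg(\cZ')-\gg(\cZ)=(j-1)\sigma/2$, which is prime to $p$.
\end{proof}

\section{Irreducible Curves in Prescribed Residue Classes}\label{classes}
From now on we use the following notation:
$$q=\begin{cases}p&\text{if $p$ is odd,}\\4&\text{if $p=2$,}\end{cases}\qquad C=\F_q^*,\qquad\Gamma=G\times C,\qquad M=|\Gamma|.$$
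The factor $C$ will serve to remove extra automorphisms in Section \ref{family}.

A $\Gamma$-curve $\cW$ is \emph{suitable} if each point stabilizer lies in $G$ and is either a $p$-group or a group of order prime to $p$. In particular, $C$ acts freely on $\cW$. A point is \emph{wild} if its stabilizer is a non-trivial $p$-group. Let $\nu(\cW)$ be the number of wild points, and put
$$\rho(\cW)=\frac12\sum_{P\in\cW}\sum_{i\ge2}(|\Gamma_P^{(i)}|-1).$$
Each inner sum is even. This is clear for odd $p$, and follows from the last assertion of Lemma \ref{local} for $p=2$. We may therefore define integers
\begin{align*}
\alpha(\cW)&=v(\cW)+v(\cW/C)+\nu(\cW),\\
\beta(\cW)&=\delta(\cW)+\delta(\cW/C)-\rho(\cW),
\end{align*}
and the vector
$$w(\cW)=\bigl(\alpha(\cW)+\beta(\cW),\,\beta(\cW)\bigr)\in\Z^2.$$
It is additive under disjoint unions. Modulo $M$, it will be the value of $(\gg-1,\gg-\gamma)$ on the curves constructed in Section \ref{family}.

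Let $H\le G$, let $\cZ$ be an $H$-curve, and put $\cW=\Gamma\times_H\cZ$. Then $\cW$ consists of $(q-1)[G:H]$ copies of $\cZ$, and $\cW/C$ of $[G:H]$ copies. If $p\nmid|H|$, then $\cW$ is suitable and
\begin{equation}\label{wtame}
w(\cW)=q\,[G:H]\,\bigl(u(\cZ),\delta(\cZ)\bigr).
\end{equation}
If $H$ is a non-trivial $p$-group and $\cZ$ is as in Lemma \ref{wild}, then $\cW$ is again suitable. In this case $\nu(\cW)=(q-1)[G:H]$ and $\rho(\cW)=(q-1)[G:H]\gg(\cZ)$, so that
\begin{equation}\label{wwild}
w(\cW)=[G:H]\,\bigl(\gg(\cZ)-1,\gg(\cZ)\bigr).
\end{equation}

\begin{proposition}\label{generate}
Every vector in $N\Z\times\Z$ is congruent modulo $M$ to $w(\cW)$ for some suitable $\Gamma$-curve $\cW$.
\end{proposition}
\begin{proof}
The classes of the $w(\cW)$ form a non-empty additively closed subset of the finite group $(\Z/M\Z)^2$, and hence a subgroup. Let $\Lambda\subseteq\Z^2$ be the group generated by the $w(\cW)$. It suffices to show that $\Lambda\otimes\Z_{(\ell)}$ contains $N\Z_{(\ell)}\times\Z_{(\ell)}$ for every prime $\ell\mid M$.

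For $\ell\ne p$, this follows from Proposition \ref{tame} and \eqref{wtame}, because $q[G:S_\ell]$ is a unit of $\Z_{(\ell)}$. If $\ell=p$ divides $M$, then $S_p$ is non-trivial. Apply \eqref{wwild} to the two $S_p$-covers in Lemma \ref{wild}. The two resulting vectors have determinant $\pm[G:S_p]^2(\gg(\cZ')-\gg(\cZ))$, which is prime to $p$.
\end{proof}

To obtain an irreducible curve, we glue the components and smooth the nodes. A general smoothing may lower $\delta$. We therefore create many independent sets of nodes, and show that at least one of them can be smoothed without doing so.

\begin{proposition}\label{glue}
For every suitable $\Gamma$-curve $\cW$, there is an irreducible suitable $\Gamma$-curve $\cX$ with $\gg(\cX/C)\ge2$ such that
$$\delta(\cX)=\delta(\cW),\qquad\rho(\cX)=\rho(\cW),\qquad \beta(\cX)=\beta(\cW),\qquad w(\cX)\equiv w(\cW)\pmod M.$$
\end{proposition}
\begin{proof}
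Let $r$ be the number of components of $\cW$. Put $d=\delta(\cW)$ and $k=d+1$.

\smallskip\noindent\emph{Step 1: a nodal curve.}
For each $i=1,\dots,k$ and each ordered pair $(\cW',\cW'')$ of components, possibly equal, choose $M$ pairs of points $(P',P'')\in\cW'\times\cW''$. Choose them so that all the points have trivial stabilizers and lie in distinct $\Gamma$-orbits. Identify $\theta P'$ with $\theta P''$ for all $\theta\in\Gamma$. The $M^2r^2$ nodes arising from the index $i$ form the $i$-th \emph{packet}. Each packet joins every two components of $\cW$. Since $M\ge2$, the resulting curve $\cW_0$ is stable, say of arithmetic genus $h$. The group $\Gamma$ acts freely on its nodes.

\smallskip\noindent\emph{Step 2: an equivariant deformation.}
Let $R=\K[[t_1,\dots,t_k]]$. We use the standard thickening of a nodal curve; see \cite{HS}. Choose local parameters $x$ at $P'$ and $y$ at $P''$, and transport them by $\Gamma$. Over an Artinian quotient $\bar R$ of $R$, deform the complement of the nodes trivially. At a node of the $i$-th packet, insert the ring $\bar R[[x,y]]/(xy-t_i)$, attached by the homomorphism to $\bar R((x))\times\bar R((y))$ given by
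$$x\mapsto(x,t_i/y),\qquad y\mapsto(t_i/x,y).$$
These flat deformations are compatible with each other and with $\Gamma$. The dualizing sheaf is ample, so they algebraize to a stable curve $\mathfrak W\to\Spec R$ with an action of $\Gamma$.

Let $\theta\in\Gamma$ be non-trivial. Its fixed scheme in $\mathfrak W$ is proper over $R$, and its special fiber is finite and avoids the nodes. Away from the nodes, the formal deformation and the action are constant. So the fixed scheme is the product of $\Spec R$ with the fixed scheme of $\theta$ on $\cW$. Consequently, on every geometric fiber, the points with non-trivial stabilizer are smooth, and they correspond to those of $\cW$ with the same ramification groups.

\smallskip\noindent\emph{Step 3: the choice of a fiber.}
The universal deformation ring of $\cW_0$ over $\K$ is $U=\K[[s_1,\dots,s_{3h-3}]]$, and the smoothing parameters of the nodes are among the $s_j$; see \cite[Section 1]{DM}. The classifying map $U\to R$ sends the parameter of a node in the $i$-th packet to a unit times $t_i$. Hence it is surjective, and its kernel is generated by $3h-3-k$ elements.

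By (F1), $\dim\Nil(\cW_0)=d$. By Proposition \ref{purity} and Krull's height theorem, the locus in $\Spec R$ where $\dim\Nil\ge d$ has dimension at least $k-d=1$. It therefore contains a point $\eta$ other than the closed point. Let $k'\ge1$ be the number of $t_i$ that do not vanish at $\eta$.

Let $\cX$ be the normalization of the geometric fiber at $\eta$. The dual graph of that fiber arises from the dual graph of $\cW_0$ by contracting the edges in $k'$ packets. Since one packet already joins all the components, $\cX$ is irreducible. By Step 2, it is a suitable $\Gamma$-curve with the same values of $\nu$ and $\rho$ as $\cW$.

\smallskip\noindent\emph{Step 4: the invariants.}
The arithmetic genus is constant in the family, and $C$ acts freely. Hence
$$u(\cX)=u(\cW)+k'M^2r^2,\qquad u(\cX/C)=u(\cW/C)+k'M|G|r^2.$$
Both values are unchanged modulo $M$. Also $u(\cX/C)\ge-r+2r^2\ge1$, that is, $\gg(\cX/C)\ge2$.

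The $R$-module $H^1(\mathfrak W,\cO)$ is free and commutes with base change. The idempotent $|C|^{-1}\sum_{\theta\in C}\theta$ commutes with Frobenius, and it splits this module into the $C$-invariants and a complement. By (F3), the nilpotent part of either summand is no larger at $\eta$ than at the closed point. The sum of the two dimensions is $d$ at the closed point, and at least $d$ at $\eta$. So neither dimension changes. By (F1) and (F2),
$$\delta(\cX)=\delta(\cW),\qquad\delta(\cX/C)=\delta(\cW/C).$$
The first coordinate of $w(\cX)$ equals $u(\cX)+u(\cX/C)+\nu(\cX)-\rho(\cX)$, so all the assertions follow. By Remark \ref{spread}, $\cX$ may be taken over $\K$.
\end{proof}

\section{An Infinite Family with Automorphism Group $G$}\label{family}

\begin{proposition}\label{amplify}
Let $\cX_1$ be an irreducible suitable $\Gamma$-curve such that $\cX_0=\cX_1/C$ has genus at least $2$. There are integers $b_0$ and $s_0$ such that, for all $b\ge b_0$ and $s\ge s_0$, some curve $\cX$ satisfies $\aut(\cX)\cong G$ and
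\begin{equation}\label{target}
\gamma(\cX)-1=\alpha(\cX_1)+Mb,\qquad \gg(\cX)-\gamma(\cX)=\beta(\cX_1)+Ms.
\end{equation}
If $\rho(\cX_1)=0$, then one can take $s_0=0$.
\end{proposition}
\begin{proof}
Put $\cY_1=\cX_1/G$ and $\cY=\cX_1/\Gamma=\cX_0/G$. Both $\cX_1\to\cX_0$ and $\cY_1\to\cY$ are unramified $C$-covers. Let $B_1,\dots,B_a\in\cY$ be the images of the wild points.

Fix an odd positive integer $m$, prime to $p$, that is at least as large as every upper jump at a wild point. If $\rho(\cX_1)=0$, all these jumps equal $1$, and we take $m=1$. Put $s_0=a(m-1)/2$. Choose $b_0\ge\max\{2,2\gg(\cY)\}$ such that
\begin{equation}\label{b0}
Mb_0-1>2q\,\gg(\cX_0)+(q-1)^2.
\end{equation}
Now let $b\ge b_0$ and $s\ge s_0$.

\smallskip\noindent\emph{Step 1: the construction.}
Put $s'=s-s_0$. If $p\nmid 2s'+1$, let $(m_1,m_2)=(2s'+1,1)$. Otherwise $p$ is odd, and we let $(m_1,m_2)=(2s',2)$. Let $m_j=1$ for $3\le j\le b$. All the $m_j$ are positive and prime to $p$, and $\sum_j(m_j-1)=2s'$.

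The group $\aut(\cX_0)$ is finite. Choose a point $P_0\in\cX_0$ with trivial stabilizer in it, and let $Q_1\in\cY$ be its image. Then $Q_1$ is not a branch point of $\cX_1\to\cY$. Choose distinct points $Q_2,\dots,Q_b\in\cY$ outside the branch locus and outside the image of the orbit $\aut(\cX_0)P_0$. Put
$$D=\sum_{j=1}^bm_jQ_j+m\sum_{i=1}^aB_i .$$

Regard $C=\F_q^*$ as a subgroup of $\K^*$. The functions on $\cY_1$ on which $C$ acts through this inclusion are the rational sections of a line bundle $\cL$ of degree $0$ on $\cY$. As $\deg D\ge2\gg(\cY)$, the bundle $\cL(D)$ has no base point. A general section is therefore an eigenfunction $\varphi\in\K(\cY_1)$ whose pole divisor is exactly the pull-back of $D$.

Let $\Pi$ be the set of poles of $\varphi$ on $\cX_1$, so that $|\Pi|=\nu(\cX_1)+Mb$. Multiply $\varphi$ by a general constant. By Lemma \ref{local}, for every $\zeta\in\F_q^*$ the extension $z^p-z=\zeta\varphi$ of $\K(\cX_1)$ then has conductor
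\begin{equation}\label{cond}
c_P=\begin{cases}m_j&\text{if $P$ lies above $Q_j$,}\\ |\Gamma_P|\,m-\sum_{i\ge1}(|\Gamma_P^{(i)}|-1)&\text{if $P$ is wild}\end{cases}
\end{equation}
at $P\in\Pi$, and it is unramified elsewhere.

These are the degree $p$ subextensions of the extension defined by
$$y^q-y=\varphi .$$
Hence this equation defines an irreducible cover $\tilde\cX\to\cX_1$ with group $\F_q$. It is unramified outside $\Pi$. At $P\in\Pi$ it is totally ramified, with different exponent $(q-1)(c_P+1)$ by the conductor--discriminant formula.

The action of $\Gamma$ lifts to $\tilde\cX$, with $G$ fixing $y$ and $\zeta\in C$ sending $y$ to $\zeta y$. Thus $G\times A$ acts on $\tilde\cX$, where $A=\F_q\rtimes C$, and $\tilde\cX/A=\cX_0$. We define
$$\cX=\tilde\cX/C .$$
Then $\cX\to\cX_0$ is a $G$-equivariant cover of degree $q$. In particular, $G$ acts faithfully on $\cX$.

\smallskip\noindent\emph{Step 2: the genus and the $p$-rank.}
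By \eqref{hur} and \eqref{ds},
$$u(\tilde\cX)=q\,u(\cX_1)+\frac{q-1}2\sum_{P\in\Pi}(c_P+1),\qquad v(\tilde\cX)=q\,v(\cX_1)+(q-1)|\Pi| .$$
The group $A$ is the union of $\F_q$ and the $q$ conjugates of $C$, and any two of these meet trivially. Proposition \ref{kr} gives
$$u(\tilde\cX)+(q-1)u(\cX_0)=u(\cX_1)+(q-1)u(\cX),$$
and the same relation for $v$. Therefore
\begin{equation}\label{inv}
v(\cX)=v(\cX_0)+v(\cX_1)+|\Pi|,\qquad \delta(\cX)=\delta(\cX_0)+\delta(\cX_1)+\frac12\sum_{P\in\Pi}(c_P-1).
\end{equation}
The first equation is the first half of \eqref{target}. At a wild point, \eqref{cond} gives
$$c_P-1=|\Gamma_P|(m-1)-\sum_{i\ge2}(|\Gamma_P^{(i)}|-1).$$
The sum of $|\Gamma_P|$ over a $\Gamma$-orbit is $M$. Hence
$$\frac12\sum_{P\in\Pi}(c_P-1)=Ms'+\frac{aM(m-1)}2-\rho(\cX_1)=Ms-\rho(\cX_1),$$
which proves the second half of \eqref{target}.

\smallskip\noindent\emph{Step 3: the automorphism group.}
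The subgroup $C$ is maximal in $A$. It is not normal, since $q>2$. So the extension $\K(\cX)|\K(\cX_0)$ has no proper intermediate field and no non-trivial automorphism.

Suppose that some $\theta\in\aut(\cX)$ does not preserve $\K(\cX_0)$. Then $\K(\cX_0)$ and its image generate $\K(\cX)$, and Proposition \ref{cast} gives $\gg(\cX)\le2q\,\gg(\cX_0)+(q-1)^2$. But $\gg(\cX)\ge\gamma(\cX)\ge Mb-1$ by \eqref{inv}, which contradicts \eqref{b0}. Thus restriction embeds $\aut(\cX)$ in $\aut(\cX_0)$.

The image of this embedding contains $G$, and it preserves the branch locus $\Delta$ of $\cX\to\cX_0$. The set $\Delta$ is the preimage in $\cX_0$ of the support of $D$. Points above the $B_i$ have non-trivial stabilizers, so they do not lie in $\aut(\cX_0)P_0$. By the choice of $Q_2,\dots,Q_b$, it follows that
$$\Delta\cap\aut(\cX_0)P_0=GP_0 .$$
So every $\theta$ in the image maps $P_0$ into $GP_0$. As $P_0$ has trivial stabilizer, $\theta\in G$.
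\end{proof}

\section{Proof of Theorem \ref{main}}
Clearly (i) implies (ii), and (ii) implies (iii) by Lemma \ref{nec}. To prove that (iii) implies (i), we may assume that $\K=\overline\F_p$. Indeed, the genus, the $p$-rank and the automorphism group of a curve of genus at least $2$ are unchanged by an extension of algebraically closed fields.

The image of $N\Z\times\Z$ in $(\Z/M\Z)^2$ is finite. For each of its elements $\tau$, Propositions \ref{generate} and \ref{glue} provide an irreducible suitable $\Gamma$-curve $\cX_\tau$ with $w(\cX_\tau)\equiv\tau\pmod M$ and $\gg(\cX_\tau/C)\ge2$. Let $b_\tau$ and $s_\tau$ be the constants that Proposition \ref{amplify} attaches to $\cX_\tau$. Choose $c\ge2$ larger than all the numbers
$$1+\alpha(\cX_\tau)+Mb_\tau\qquad\text{and}\qquad\beta(\cX_\tau)+Ms_\tau .$$

Let $c\le\gamma\le\gg-c$ with $\gg\equiv1\pmod N$, and let $\tau$ be the class of $(\gg-1,\gg-\gamma)$. By the definition of $w$, there are integers $b$ and $s$ with
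$$\gamma-1=\alpha(\cX_\tau)+Mb,\qquad\gg-\gamma=\beta(\cX_\tau)+Ms .$$
The choice of $c$ gives $b\ge b_\tau$ and $s\ge s_\tau$. Proposition \ref{amplify} now yields the required curve. \qed

\section{Proof of Theorem \ref{ordinary}}
Again (i) implies (ii). Assume (ii), and let $\cX$ be such a curve. By \cite[Theorem 2]{Na}, the second ramification groups on an ordinary curve are trivial. So the stabilizers in $S_p$ are elementary abelian, and every $S_p$-orbit has length divisible by $\kappa$. An orbit of length $l$ contributes $|S_p|-l$ to the sum in \eqref{ds}. Hence $\kappa$ divides $\gamma(\cX)-1=\gg-1$. By Lemma \ref{nec} and the definition of $\varepsilon$, the integer $\varepsilon N$ also divides $\gg-1$. It is prime to $p$, and (iii) follows.

For the converse, consider the suitable $\Gamma$-curves $\cW$ with $\delta(\cW)=\rho(\cW)=0$. They satisfy $\beta(\cW)=0$. The classes of their invariants $\alpha(\cW)$ form a subgroup of $\Z/M\Z$, say $d\Z/M\Z$ with $d\mid M$. We show that $d$ divides $\varepsilon\kappa N$, one prime at a time.

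Let $\ell\neq p$. Apply \eqref{wtame} to a cyclic subgroup of order $e_\ell$ acting on $\PP$. This shows that the $\ell$-part of $d$ divides $|S_\ell|/e_\ell$. That number is the $\ell$-part of $\varepsilon N$, unless $\ell=2$, $S_2$ is not of even type and $\varepsilon=1$. In the remaining case there is an ordinary $S_2$-curve $\cZ$ with $u(\cZ)/n_2$ odd. By \eqref{wtame}, the $2$-part of $d$ then divides $n_2$.

If $p\nmid|G|$, then $p\nmid d$. Otherwise, let $H$ be an elementary abelian subgroup of index $\kappa$ in $S_p$, acting on $\PP$ by translations. The induced $\Gamma$-curve has $\delta=\rho=0$, and $\alpha=-[G:H]$ by \eqref{wwild}. So the $p$-part of $d$ divides $\kappa$.

Thus every multiple of $\varepsilon\kappa N$ is congruent modulo $M$ to some $\alpha(\cW)$. By Proposition \ref{glue}, we may replace $\cW$ by an irreducible suitable curve $\cX_1$ with $\beta(\cX_1)=\rho(\cX_1)=0$ and $\gg(\cX_1/C)\ge2$. Proposition \ref{amplify}, with $s=0$, gives ordinary curves with automorphism group $G$ in all large genera congruent to $1+\alpha(\cX_1)$ modulo $M$. There are only finitely many residue classes, so (iii) implies (i) for large $\gg$. \qed

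\section{Particular Groups}\label{examples}

\begin{corollary}
If $G$ is a $p$-group or $G=PSL(2,p^h)$, then every pair $(\gg,\gamma)$ with $c\le\gamma\le\gg-c$ occurs for a curve with automorphism group $G$. Moreover, $PSL(2,p^h)$ is the automorphism group of an ordinary curve of every sufficiently large genus.
\end{corollary}
\begin{proof}
For a $p$-group, $N=1$. In $PSL(2,p^h)$, the Sylow $\ell$-subgroups are cyclic for odd $\ell\ne p$, and $S_p$ is elementary abelian. For odd $p$, the group $S_2$ is dihedral of order at least $4$. Hence it is not of even type, and $n_2=1$. It also acts faithfully on $\PP$, so that $\varepsilon=1$. In all cases $N=\kappa=\varepsilon=1$ for $PSL(2,p^h)$.
\end{proof}

The next example shows that $\varepsilon$ depends on $p$. It also shows that the inequality $\gamma\le\gg-c$ in Theorem \ref{main} is needed even when $p\nmid|G|$.

\begin{proposition}
Let $p$ be odd and $G=\Z/4\Z\times\Z/4\Z$. Then $N=2$ and $\kappa=1$. Furthermore, $\varepsilon=1$ if $p\equiv1\pmod4$, and $\varepsilon=2$ if $p\equiv3\pmod4$.
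\end{proposition}
\begin{proof}
The elements of order less than $4$ form a subgroup of index $4$, so $N=n_2=2$. If $p\equiv1\pmod4$, the Fermat quartic is an ordinary $G$-curve of genus $3$, and hence $\varepsilon=1$.

Let $p\equiv3\pmod4$, and let $\cZ$ be an irreducible ordinary $G$-curve. Let $x_1,\dots,x_k\in G$ be the canonical inertia generators at the branch points. We identify the fourth roots of unity in $\K$ with the complex ones. Frobenius maps the $\chi$-eigenspace of $H^1(\cZ,\cO)$ bijectively onto the $\chi^{-1}$-eigenspace. By the Chevalley--Weil formula, equality of their dimensions means that
$$\sum_j\bigl(\chi(x_j)-\chi(x_j^{-1})\bigr)=0 .$$
This holds for all characters $\chi$. So each element of $G$ occurs among the $x_j$ as often as its inverse, and the number of $x_j$ of order $4$ is even. By \eqref{parity}, $u(\cZ)/n_2$ is even.
\end{proof}

\begin{rem}
The inequality $\gamma\ge c$ is needed as well. For $p\ge3$, the bound \eqref{naka} excludes all $p$-ranks with $2\le\gamma<1+\frac{p-2}{p}|S_p|$, whatever the genus. In particular, $c$ cannot be chosen independently of $G$.
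\end{rem}

\end{document}
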